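\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\title{Small monotone CNFs are hard for branching programs with logarithmic repetition: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Lachish and Razgon proved that certain monotone CNFs with $n$ variables and $O(n)$ clauses require
syntactic non-deterministic read-$d$-times branching programs of exponential size for all
$d \leq \log n/10^5$. We give a short and self-contained proof of their theorem, consisting of one
induction and a fooling set built on a random matching. The same argument applies directly to an
explicit monotone $3$-CNF, for which it gives the lower bound $2^{n^{1/5}}$ whenever $d \leq \log n/100$.
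\end{abstract}

\section{Introduction}
This paper is about syntactic non-deterministic branching programs that read every variable at most $d$
times on each path ($d$-{\sc nbp}s). Lachish and Razgon \cite{LR} associated a monotone {\sc cnf}
$\phi_H$ with every graph $H$ of a class they called pseudoexpanders. Their main theorem says that, for
$d \leq \log n/10^5$, a $d$-{\sc nbp} computing $\phi_H$ has size exponential in a power of the number $n$
of variables. They also deduced such a bound for {\sc cnf}s constructible in polynomial time.
The negation of a small {\sc cnf} has a small $1$-{\sc nbp}, so these results separate {\sc np} from
co-{\sc np} for programs of logarithmic repetition. We give a much shorter proof of both results, with the
bound $2^{n^{1/5}}$ and without relying on any external theorem.

Exponential lower bounds for $d$-{\sc nbp}s go back to Okolnishnikova \cite{Okol} and to Borodin,
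Razborov and Smolensky \cite{BRS}, whose bound allows $d=\Theta(\log n)$. Before \cite{LR}, separations of
{\sc np} from co-{\sc np} were known for $d$ up to about $\log n/\log\log n$. They are due to Jukna
\cite{Jukna95} and, for the {\sc cnf} expressing $K_4$-freeness, to Jukna and Schnitger \cite{JS}.
Sauerhoff \cite{Sauerhoff} reached logarithmic repetition for triangle detection by randomized programs
with small error.

Our explicit formula has a clause $x_i \vee y_{i,j} \vee x_j$ for each edge of a complete graph. It is
taken from Razgon \cite{Razgon15}, who proved it hard for programs of logarithmic repetition that are
monotone in the $y$-variables or oblivious in the $x$-variables; see also \cite{Razgon22}. We need neither
restriction. For general $d$-{\sc nbp}s, the only earlier proof of the theorem of \cite{LR} that we know
is the original one. Exponential bounds for \emph{semantic} read-once programs have recently been
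announced \cite{XH}, but they concern a different model and non-monotone functions. The books
\cite{JuknaBook,Wegener} give further background.

\paragraph{Overview of result:}
Each clause of $\phi_H$ has a variable that occurs in no other clause. Setting this variable to $true$
switches the clause off. If we leave on only the clauses of a matching, what remains is the set
disjointness function, with its standard fooling set \cite{KN}. The proof therefore has two steps.
First, a small program is a disjunction of few rectangles with large sides. Second, a random matching
has many edges between the sides of each rectangle, so each rectangle accepts a tiny part of the
fooling set.

The ideas behind both steps have earlier sources. The first step is the textbook halving proof of the lemma
of Alon and Maass \cite{AM} for oblivious programs (see \cite{KN,Wegener}). We run it on the sets of
variables readable between two vertices, which were used in \cite{BRS}. The second step follows
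\cite{JS,DHJSS}, where a random copy of disjointness is made hard for exponentially many partitions at
once. The plan of covering $\phi_H$ by few formulas and showing each of them to be unlikely is that of
\cite{LR}. Our contribution is to combine these ideas so that the rest of that proof is not needed.
There is no reduction to uniform programs, no special probability space on satisfying assignments, no
tail bound, and no extraction of a pseudoexpander from the explicit formula.

\paragraph{Structure of the paper.}
Definitions are collected in Section \ref{sec:prelim}. Section \ref{sec:main} states the two steps as
Theorems \ref{th:cover} and \ref{th:many} and derives the lower bounds from them. The two steps are
proved in Sections \ref{sec:cover} and \ref{sec:many}.

\section{Preliminaries} \label{sec:prelim}
{\bf Conventions.}
We identify an assignment with the set of variables that it makes true, and a {\sc cnf} with the function
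that it defines. Logarithms are to base $2$.

\begin{definition}[{\bf Branching programs}]
A \emph{non-deterministic branching program} $Z$ is a directed acyclic multigraph with a unique source
and a unique sink, whose edges may carry literals as labels. It accepts an assignment if that assignment
satisfies all the labels of some source-sink path. Its size $|Z|$ is its number of vertices. For an integer
$d \geq 1$, it is a $d$-{\sc nbp} if no variable occurs more than $d$ times on any source-sink path,
consistent or not.
\end{definition}

\begin{definition}[{\bf Rectangles}]
Let $A$ and $B$ be disjoint sets of variables. A \emph{rectangle with sides $A$ and $B$} is a Boolean
function $f \wedge g$, where $f$ does not depend on the variables of $A$ and $g$ does not depend on the
variables of $B$. Both may depend on the variables outside $A \cup B$.
\end{definition}

\begin{definition}[{\bf Padded {\sc cnf}s}]
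Let $G$ be a graph whose vertices are variables. A \emph{padded {\sc cnf} over $G$} is a monotone
{\sc cnf} with one clause $C_e$ for each edge $e$ of $G$, such that
\begin{enumerate}
\item the vertices of $G$ occurring in $C_e$ are exactly the two ends of $e$;
\item $C_e$ contains a variable $y_e \notin V(G)$ that occurs in no other clause.
\end{enumerate}
The clauses may contain further variables. All vertices of $G$ count as variables of the {\sc cnf}.
\end{definition}

Next we recall the graphs of \cite{LR}. There it is also required that leaves have no siblings, a
condition that we can omit.

\begin{definition}[{\bf Binary tree based graphs}]
A \emph{binary tree based graph} $H$ is a union of rooted binary trees $T_1, \dots, T_m$, whose roots
$t_1, \dots, t_m$ are not leaves. Two trees are either disjoint or share a single vertex, which is a leaf
of both, and every leaf lies in exactly two trees.

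The \emph{underlying graph} $U(H)$ has vertices $t_1, \dots, t_m$, and an edge $\{t_i,t_j\}$ whenever
$T_i$ and $T_j$ share a leaf. This leaf is denoted by $\ell_{i,j}$.
\end{definition}

\section{The main result} \label{sec:main}
{\bf Strategy of the proof.}
We write a padded {\sc cnf} as a disjunction of rectangles whose sides are large sets of vertices. The
number of rectangles is bounded from above by Theorem \ref{th:cover} and from below by Theorem
\ref{th:many}. Corollary \ref{cor:general} compares the two bounds, after which it remains only to
substitute parameters. We begin with the formulas of \cite{LR}.

\begin{definition}[{\bf Pseudoexpanders and their {\sc cnf}s}]
A binary tree based graph $H$ with $m$ roots is a \emph{pseudoexpander} if
\begin{enumerate}
\item every root-leaf path of every $T_i$ has at most $(\log m)/4.9+3$ vertices;
\item between every two disjoint sets of at least $m^{0.999}$ roots each, $U(H)$ has a matching with at
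least $m^{0.999}/3$ edges.
\end{enumerate}
The monotone {\sc cnf} $\phi_H$ has variable set $V(H)$ and one clause for each edge $\{t_i,t_j\}$ of
$U(H)$. This clause consists of the vertices of the path from $t_i$ to $t_j$ in $T_i \cup T_j$.
\end{definition}

The only roots in the clause of $\{t_i,t_j\}$ are $t_i$ and $t_j$, and its only leaf is $\ell_{i,j}$.
Distinct edges have distinct leaves. Hence $\phi_H$ is a padded {\sc cnf} over $U(H)$, with the leaves as
the variables $y_e$.

\begin{theorem} \label{th:cover}
Let $Z$ be a $d$-{\sc nbp} with at most $N$ edges, where $N \geq 1$. Let $A$ and $B$ be disjoint sets of
$k \geq 1$ variables each. Then the function computed by $Z$ is a disjunction of at most $N^{2d}$
rectangles, each having sides $A' \subseteq A$ and $B' \subseteq B$ of size at least $k/4^d$.
\end{theorem}

Section \ref{sec:cover} contains the proof.

\begin{theorem} \label{th:many}
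Let $\varphi$ be a padded {\sc cnf} over a graph $G$ with $m$ vertices and degrees at most $\Delta$, where
$\Delta \geq 1$. Suppose that $\varphi=R_1 \vee \dots \vee R_q$, where each $R_i$ is a rectangle whose
sides are subsets of $V(G)$ joined by at least $L$ edges. Then
\[ q \geq \frac{1}{2} \exp\Big(\frac{L}{2\Delta\sqrt{m}}\Big). \]
\end{theorem}

Section \ref{sec:many} contains the proof.

\begin{corollary} \label{cor:general}
Let $\varphi$ be a padded {\sc cnf} with $n$ variables over a graph $G$ with $m \geq 2$ vertices and degrees
at most $\Delta$, where $\Delta \geq 1$. Suppose that every two disjoint sets of at least $m/(3 \cdot 4^d)$
vertices each are joined by at least $L$ edges. Then every $d$-{\sc nbp} $Z$ computing $\varphi$ satisfies
\[ \log |Z| \geq \frac{L}{8d\Delta\sqrt{m}}-\log(3n). \]
\end{corollary}

{\bf Proof.}
An edge has one of $2n$ labels or none. After deleting duplicate edges, $Z$ therefore has at most
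$N=3n|Z|^2$ edges. Apply Theorem \ref{th:cover} to two disjoint sets of $\lfloor m/2 \rfloor \geq m/3$
vertices of $G$, and Theorem \ref{th:many} to the resulting rectangles. This gives
$(3n|Z|)^{4d} \geq 2N^{2d} \geq 2^{L/(2\Delta\sqrt{m})}$. Take logarithms.
$\blacksquare$

\medskip
We can now prove the main theorem of \cite{LR} (Theorem 4 there). That theorem asserts a bound
$\alpha^{n^{\beta}}$ for some $\alpha>1$ and $0<\beta<1$, and we obtain $\alpha=2$ and $\beta=1/5$.

\begin{theorem} \label{th:main}
Let $H$ be a pseudoexpander with $n$ vertices, where $n$ is sufficiently large, and let
$d \leq \log n/10^5$. Then every $d$-{\sc nbp} $Z$ computing $\phi_H$ has $|Z| \geq 2^{n^{1/5}}$.
\end{theorem}

{\bf Proof.}
By the height condition, each binary tree $T_i$ has fewer than $8m^{1/4.9}$ vertices. In particular, $m$
is large when $n$ is, and then $8m^{1/4.9} \leq m^{0.205}$. So $U(H)$ has degrees at most
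$\Delta=m^{0.205}$, and $n \leq m^{1.205}$.

Since $4^d \leq n^{2/10^5} \leq m^{0.0001}$, we have $m/(3 \cdot 4^d) \geq m^{0.999}$. Thus Corollary
\ref{cor:general} applies with $L=m^{0.999}/3$. As $d \leq \log n=O(\log m)$, for large $m$ it yields
\[ \log |Z| \geq \frac{m^{0.294}}{24d}-\log(3n) \geq m^{0.241} \geq n^{1/5}. \qquad \blacksquare \]

The constructive result (Theorem 5 of \cite{LR}) follows in the same way, from the complete graph.
It supplies the infinite family needed for the separations, so we never have to show that
pseudoexpanders exist. Let
\[ \varphi_m=\bigwedge_{1 \leq i<j \leq m} (x_i \vee y_{i,j} \vee x_j). \]
This monotone $3$-{\sc cnf} has $n=m(m+1)/2$ variables and fewer than $n$ clauses, and it can be written
down in polynomial time.

\begin{theorem} \label{th:explicit}
For sufficiently large $m$ and $d \leq \log n/100$, every $d$-{\sc nbp} $Z$ computing $\varphi_m$ has
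$|Z| \geq 2^{n^{1/5}}$. The negation of $\varphi_m$ has a $1$-{\sc nbp} of size $O(n)$.
\end{theorem}

{\bf Proof.}
The formula $\varphi_m$ is a padded {\sc cnf} over the complete graph on $x_1, \dots, x_m$. Apply Corollary
\ref{cor:general} with $\Delta=m$ and $L=m^2/(9 \cdot 16^d)$. Since $\sqrt{m} \geq n^{1/4}$ and
$16^d \leq n^{0.04}$, for large $n$ we get
\[ \log |Z| \geq \frac{\sqrt{m}}{72d \cdot 16^d}-\log(3n) \geq \frac{n^{0.21}}{72d}-\log(3n) \geq n^{1/5}. \]
For the negation, join a source to a sink by one path per clause, labelled with the three negated
variables of that clause.
$\blacksquare$

\section{Proof of Theorem \ref{th:cover}} \label{sec:cover}
We cut each path at an edge where half of $A$ or half of $B$ becomes readable. After the cut, the
variables of that half have one occurrence fewer available, which allows an induction.

Let $t$ be the sink of $Z$. For vertices $u$ and $v$, let $F_{u,v}$ be the function that accepts an
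assignment if it satisfies all the labels of some $u$--$v$ path. Let $Vars(u,v)$ be the set of variables
that occur on at least one $u$--$v$ path. Then $F_{u,v}$ depends only on $Vars(u,v)$.
Theorem \ref{th:cover} is the case of the next lemma in which $u$ is the source, $a=b=d$ and $s=k/4^d$.

\begin{lemma} \label{lem:halving}
Let $a,b \geq 0$ be integers, let $s>0$, and let $A$ and $B$ be disjoint sets of at least $2^{a+b}s$
variables each. Suppose that on every $u$--$t$ path each variable of $A$ occurs at most $a$ times and each
variable of $B$ at most $b$ times. Then $F_{u,t}$ is a disjunction of at most $N^{a+b}$ rectangles, each
having sides $A' \subseteq A$ and $B' \subseteq B$ of size at least $s$.
\end{lemma}

{\bf Proof.}
We use induction on $a+b$. If $a=b=0$, then $F_{u,t}$ does not depend on $A$, so $F_{u,t} \wedge true$ is
a rectangle with sides $A$ and $B$.

Let $a+b \geq 1$. Call a vertex $v$ \emph{heavy} if $Vars(u,v)$ contains at least half of $A$ or at least
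half of $B$, and \emph{light} otherwise. The vertex $u$ is light. If $t$ is light too, then
$F_{u,t} \wedge true$ is a rectangle with sides $A \setminus Vars(u,t)$ and $B$, and we are done.
Otherwise every $u$--$t$ path has an edge from a light vertex to a heavy one. Hence
\begin{equation} \label{eq:cut}
F_{u,t}=\bigvee_{e=(v,w)} F_{u,v} \wedge \lambda_e \wedge F_{w,t},
\end{equation}
where $e$ ranges over the edges with $v$ light and $w$ heavy, and $\lambda_e$ is the label of $e$
($true$ if there is none). There are at most $N$ terms, so it suffices to write each of them as a
disjunction of at most $N^{a+b-1}$ rectangles of the required kind.

Fix a term. By symmetry, we may assume that $Vars(u,w)$ contains at least half of $A$. Put
\[ A_1=A \cap Vars(u,w), \qquad B_1=B \setminus Vars(u,v). \]
Both sets have size at least $2^{a+b-1}s$, the second because $v$ is light. A variable of $A_1$ occurs on
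some $u$--$w$ path, and this path can be continued by any $w$--$t$ path. Hence $a \geq 1$, and the variable
occurs at most $a-1$ times on every $w$--$t$ path. The variables of $B_1$ still occur at most $b$ times on
such paths. By induction, $F_{w,t}$ is a disjunction of at most $N^{a+b-1}$ rectangles $f \wedge g$, each
having sides $A' \subseteq A_1$ and $B' \subseteq B_1$ of size at least $s$.

For each of these rectangles, $F_{u,v} \wedge \lambda_e \wedge f \wedge g$ is a rectangle with the same
sides. Indeed, $F_{u,v}$ does not depend on $B'$, so it can be absorbed into $g$. The label $\lambda_e$
can be absorbed into $g$ if its variable lies in $A'$, and into $f$ otherwise. Thus the term of
\eqref{eq:cut} has the required form.
$\blacksquare$

\section{Proof of Theorem \ref{th:many}} \label{sec:many}
Let $E_i$ be the set of edges of $G$ between the two sides of $R_i$, so that $|E_i| \geq L$. The fooling
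set argument gives one inequality for every matching, and we then average these inequalities.

\begin{lemma} \label{lem:fool}
Every matching $M$ of $G$ satisfies $\sum_{i=1}^q 2^{-|M \cap E_i|} \geq 1$.
\end{lemma}

{\bf Proof.}
Consider the $2^{|M|}$ assignments $T \cup \{y_e : e \in E(G) \setminus M\}$, where $T$ consists of exactly
one end of each edge of $M$. All of them satisfy $\varphi$. It is therefore enough to show that each $R_i$
accepts at most $2^{|M|-|M \cap E_i|}$ of them.

Suppose that $R_i=f \wedge g$, with sides $A$ and $B$, accepts more. Then it accepts two distinct ones, $S$
and $S'$, that choose the same end of every edge of $M \setminus E_i$. These two agree outside $A \cup B$.
They choose different ends of some edge $e=\{x,x'\} \in M \cap E_i$, where $x \in A$ and $x' \in B$.
Exchanging $S$ and $S'$ if necessary, we have $x \notin S$ and $x' \notin S'$.

Let $S^*$ agree with $S$ on $A$ and with $S'$ elsewhere. It differs from $S'$ only on $A$, so $f$ accepts
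it. It differs from $S$ only on $B$, so $g$ accepts it. Hence $S^*$ satisfies $\varphi$. But $x$ and $x'$
are false in $S^*$. The other variables of $C_e$ are neither vertices of $G$ nor of the form $y_{e'}$ with
$e' \notin M$, so they are false in both $S$ and $S'$, and hence in $S^*$. Thus $S^*$ falsifies $C_e$, a
contradiction.
$\blacksquare$

\medskip
{\bf Proof of Theorem \ref{th:many}.}
Put each edge of $G$ into a set $M$ independently with probability $p=1/(\Delta\sqrt{m})$. At most
$m\Delta^2/2$ pairs of edges share a vertex, so $M$ is a matching with probability at least
$1-p^2m\Delta^2/2=1/2$. The sum in Lemma \ref{lem:fool} is at least $1$ on this event, and it is never
negative. Consequently,
\[ \frac{1}{2} \leq \mathbb{E}\Big[\sum_{i=1}^q 2^{-|M \cap E_i|}\Big]
 =\sum_{i=1}^q \Big(1-\frac{p}{2}\Big)^{|E_i|} \leq q \exp\Big(-\frac{L}{2\Delta\sqrt{m}}\Big).
 \qquad \blacksquare \]

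\end{document}
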